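\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\pf{\noindent {\it Proof.} }
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{Irreducibility of Faulhaber's Polynomials:\\ a Power Saving and a $q$-Analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial $1^m+2^m+\cdots+n^m$ is divisible by $n(n+1)(2n+1)$ for even
$m\geq2$ and by $n^2(n+1)^2$ for odd $m\geq3$. Using the recent zero-free
half-plane for Dedekind zeta functions, we prove that the quotient is
irreducible over $\Q$ for all but $O(X^{1-\delta})$ exponents $m\leq X$, where
$\delta>0$ is an absolute constant. The same bound holds for the Bernoulli
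polynomials of even degree and, up to linear factors, for sums of powers in any
arithmetic progression. For the $q$-Faulhaber formulas of Guo and Zeng there
are no exceptions: the corresponding polynomials are irreducible, with symmetric
Galois group, in every degree.
\end{abstract}

\section{Introduction}
Put $N=n(n+1)$. Faulhaber's formulas (see Knuth~\cite{Knuth}) express the sums
of powers in terms of $N$ and $2n+1$. For instance,
\begin{align*}
1^4+2^4+\cdots+n^4&=\tfrac1{30}(2n+1)N(3N-1),\\
1^5+2^5+\cdots+n^5&=\tfrac1{12}N^2(2N-1),\\
1^{10}+2^{10}+\cdots+n^{10}&=\tfrac1{66}(2n+1)N(N-1)(3N^3-7N^2+10N-5).
\end{align*}
After work of Warnaar~\cite{Warnaar} and Schlosser~\cite{Schlosser} on small
exponents, Guo and Zeng~\cite{GZ} found $q$-analogues of all these formulas.
Write $[x]=(1-q^x)/(1-q)$, $N=q^{-n}[n][n+1]$ and
$$
S_{m,n}(q)=\sum_{k=1}^n\frac{[2k]}{[2]}\,[k]^{m-1}q^{\frac{m+1}2(n-k)}.
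$$
For $m\geq1$ their Theorems 1.1 and 1.2 take the form
$$
S_{2m+1,n}(q)=\frac{q^{(m+1)n}N^2}{[2][m+1]}\,\cP_m(N;q),\qquad
S_{2m,n}(q)=\frac{q^{mn}[n+\frac12]N}{[2][m+\frac12]}\,\cQ_m(N;q),
$$
where
\begin{align}
\cP_m(N;q)&=\sum_{k=0}^{m-1}(-1)^kP_{m,k}(q)N^{m-1-k}\prod_{i=1}^k\frac1{[m+1-i]},
\label{eq:P}\\
\cQ_m(N;q)&=\sum_{k=0}^{m-1}(-1)^kQ_{m,k}(q^{\frac12})N^{m-1-k}
\prod_{i=1}^k\frac{[\frac12]}{[m+\frac12-i]},\label{eq:Q}
\end{align}
and $P_{m,k}$, $Q_{m,k}$ are polynomials with integer coefficients. Faulhaber's
polynomials are the case $q=1$.

Can these formulas be factored any further? The factor $N-1$ in the sum of tenth
powers shows that this can happen at $q=1$. Since
$S_{m,n}(1)=(B_{m+1}(n+1)-B_{m+1})/(m+1)$, the question is part of the
irreducibility problem for the Bernoulli polynomials $B_m(x)$, studied by
Carlitz~\cite{Carlitz}, McCarthy~\cite{McCarthy} and Brillhart~\cite{Brillhart}.
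Carlitz and McCarthy obtained irreducible families from Eisenstein's criterion,
and Kimura~\cite{Kimura} and Adelberg~\cite{Adelberg} obtained large irreducible
factors from Newton polygons. As far as we know, the published irreducibility
results for $B_m(x)$ cover only a set of degrees of density zero.

We shall bound the number of reducible cases with a power saving. The proof
depends on the following theorem from a recent preprint of
Liu~\cite[Theorem~17.1]{Liu}, which extends the zero-free half-plane
$\operatorname{Re}s>7/8$ obtained in~\cite{OpenAI} for Dirichlet $L$-functions:
\begin{quote}
{\it There is an absolute constant $\beta<1$ such that the Dedekind zeta function
of every number field has no zero with $\operatorname{Re}s>\beta$.}
\end{quote}
We fix such a constant with $\beta\geq7/8$ and put $\theta=(1+\beta)/2<1$. The
value $\beta=7/8$ corresponds to $\theta=15/16$.

\begin{thm}\label{thm:main}
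Let $\varepsilon>0$. For all but $O(X^{\theta+\varepsilon})$ positive integers
$m\leq X$, the three polynomials
$$
\cP_m(x^2+x;1),\qquad \cQ_m(x^2+x;1),\qquad B_{2m}(x)
$$
are irreducible in $\Q[x]$. In particular, so are $\cP_m(x;1)$ and $\cQ_m(x;1)$.
\end{thm}

This follows from a more general result. Fix $\lambda,\mu,c\in\Q$ and, for
$m\geq2$, let
\begin{equation}\label{eq:f}
f_m(x)=\frac{B_m(x)-\lambda B_m(c)}{m}-\mu x^{m-1}.
\end{equation}
For $\lambda=1$ and $\mu=0$ we have $f_m(c+n)=\sum_{i=0}^{n-1}(c+i)^{m-1}$, a sum
of powers in an arithmetic progression. For $\lambda=\mu=1$ and $c=0$ we get the
polynomial of the Erd\H{o}s--Moser equation~\cite{Moser}.

\begin{thm}\label{thm:general}
Let $\varepsilon>0$. For all but $O(X^{\theta+\varepsilon})$ integers
$2\leq m\leq X$, the polynomial $f_m$ has at most one nonlinear irreducible factor
in $\Q[x]$, counted with multiplicity. The implied constant depends on
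$\varepsilon,\lambda,\mu$ and $c$.
\end{thm}

We do not prove that the number of exceptions at $q=1$ is finite. When $q$ is an
indeterminate, however, the question has a complete answer, and zeta functions
are not needed.

\begin{thm}\label{thm:q}
For every $m\geq2$, the polynomials $\cP_m(N;q)$ and $\cQ_m(N;q)$ in $N$ are
irreducible over $\Q(q^{\frac12})$, and each has the symmetric group
$\mathfrak S_{m-1}$ as Galois group. For $m\geq6$ the same is true over
$\mathbb C(q^{\frac12})$.
\end{thm}

The proof of Theorem~\ref{thm:general} compares $f_m$ with polynomials $f_e$ of
much smaller degree. If $p$ is a prime slightly larger than $\sqrt m$ and
$m\equiv e\pmod{p-1}$, then $f_m$ splits over $\Q_p$ into one very large factor
and many factors of degree $e$, up to an error controlled by the number of roots
of $f_e$ modulo $p$. So the degree of a small rational factor is close to a
multiple of $e$, and this cannot happen for too many $e$ unless that degree is
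very small. Very small nonlinear factors are excluded because too many primes
would split in them. Both steps count roots modulo primes by the prime ideal
theorem, as Breuillard and Varj\'u~\cite{BV} do for random polynomials.

The lemmas are collected in Section~\ref{sec:lemmas} and the theorems are proved
in Section~\ref{sec:proofs}. Section~\ref{sec:small} treats the small values of
$m$ needed for Theorem~\ref{thm:q}, and Section~\ref{sec:remarks} describes what
remains open.

\section{Preliminary Lemmas}\label{sec:lemmas}
Let $h\geq1$ be a common denominator of $\lambda,\mu,c$. Implied constants may
depend on these three numbers. If $g\in\Z_p[x]$ is nonzero modulo $p$, then
$\nu_p(g)$ denotes the number of roots of its reduction in $\F_p$, counted with
multiplicity. We write $v_p$ for the $p$-adic valuation and $\tau$ for the divisor
function.

The large factor in our first lemma is classical (compare
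\cite{Carlitz,Kimura,Adelberg}). We also need to locate the other roots.

\begin{lem}\label{lem:modp}
Let $p\nmid 2h$ be prime, and let $m=ap+b$ with $0\leq a\leq p-2$ and
$0\leq b\leq p-1$. Suppose that $e:=a+b-(p-1)\geq1$. Then $pf_m\in\Z_p[x]$ and
\begin{equation}\label{eq:modp}
pf_m(x)\equiv u\,(x^p-x)^e\pmod p
\end{equation}
for a $p$-adic unit $u$. The roots of $f_m$ that are not integral over $\Z_p$ form
one irreducible factor over $\Q_p$, of degree $m-ep=(p-b)(p-1)$.
\end{lem}
\pf By the von Staudt--Clausen theorem, $pB_k\in\Z_p$ and
$pB_k\equiv\sum_{j=0}^{p-1}j^k\pmod p$: both sides are $-1$ if $k$ is a positive
multiple of $p-1$, and $0$ otherwise. Thus $pB_m(x)$ reduces to $\sigma_m$, where
$\sigma_r=\sum_{j\in\F_p}(x+j)^r$. For $0\leq r\leq2p-3$, expansion gives
$\sigma_r=0$ unless $r=p-1$, and $\sigma_{p-1}=-1$, because
$p\mid\binom r{p-1}$ for $p\leq r\leq2p-3$. With $w=x^p-x$ we have
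$(x+j)^m=(w+x+j)^a(x+j)^b$ in $\F_p[x]$. Hence
$$
\sigma_m=\sum_{i=0}^a\binom ai w^{a-i}\sigma_{b+i}=-\binom a{p-1-b}w^e,
$$
and the binomial coefficient is nonzero in $\F_p$. In particular
$pB_m(c)\equiv0\pmod p$. Since $b\geq e+1$, we have $p\nmid m$, and
\eqref{eq:modp} follows. The leading coefficient of $pf_m$ has valuation $1$, so
the last edge of its Newton polygon joins $(ep,0)$ to $(m,1)$. This is the only
edge of positive slope, and an edge of height $1$ gives an irreducible factor.
\qed

\begin{lem}\label{lem:degree}
In Lemma~\ref{lem:modp}, suppose also that $e\geq2$ and $\nu_p(f_e)<e/2$. If
$G\in\Q[x]$ divides $f_m$ and $\deg G<m-ep$, then $\deg G$ differs from a multiple
of $e$ by at most $\nu_p(f_e)$.
\end{lem}
\pf As $e\leq p-2$, the polynomial $f_e$ lies in $\Z_p[x]$ and has unit leading
coefficient. If $k\equiv l\pmod{p-1}$, $k\geq l$ and $2\leq l\leq p-2$, then
\begin{equation}\label{eq:kummer}
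\frac{B_k(y)}k\equiv\frac{B_l(y)}l,\qquad y^{k-1}\equiv y^{l-1}\pmod p
\qquad(y\in\Z_p).
\end{equation}
Indeed, for an integer $y\geq0$ we have
$B_k(y)/k=B_k/k+\sum_{i=0}^{y-1}i^{k-1}$. Kummer's congruence applies if $l$ is
even, and $B_k=B_l=0$ if $l$ is odd. The general case follows by continuity.

Fix $j\in\{0,\ldots,p-1\}$. For $1\leq i\leq m-1$ the coefficient of $y^i$ in
$f_m(j+y)$ is
$$
\binom{m-1}i\left(\frac{B_{m-i}(j)}{m-i}-\mu j^{m-i-1}\right).
$$
For $i\leq e-2$, both $\binom{m-1}i\equiv\binom{b-1}i$ and $\binom{e-1}i$ are
units. By \eqref{eq:kummer}, for $0\leq i\leq e-2$ the coefficient of $y^i$ in
$f_m(j+y)$ therefore lies in $\Z_p$, and it is a unit exactly when the coefficient
of $y^i$ in $f_e(j+y)$ is a unit.

Let $r_j\geq0$ be the multiplicity of $j$ as a root of $f_e$ modulo $p$. Then
$r_j<e/2$, so $r_j\leq e-2$. By the preceding paragraph and \eqref{eq:modp}, the
coefficient of $y^i$ in $pf_m(j+y)$ has valuation at least $2$ for $i<r_j$,
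exactly $1$ for $i=r_j$, at least $1$ for $r_j<i<e$, and $0$ for $i=e$. Since
$r_j<e-r_j$, the segment from $(r_j,1)$ to $(e,0)$ is an edge of the Newton
polygon. Thus $e-r_j$ of the $e$ roots of $f_m$ that reduce to $j$ form one
irreducible factor $W_j$ over $\Q_p$.

By Lemma~\ref{lem:modp}, all roots of $G$ are integral over $\Z_p$. If
$J=\{j:W_j\mid G\}$, then
$$
\deg G=e|J|-\sum_{j\in J}r_j+r,\qquad 0\leq r\leq\sum_jr_j=\nu_p(f_e),
$$
which proves the lemma. \qed

\medskip
To count roots modulo primes we must first bound discriminants.

\begin{lem}\label{lem:height}
Every complex root of $f_m$ is $O(m)$, and for every prime $p$ each root
$\alpha\in\overline{\Q}_p$ satisfies $v_p(h^2\alpha)\geq-1/(p-1)$. If $G\in\Z[x]$ is
a primitive irreducible factor of $f_m$ of degree $d$ and leading coefficient $g$,
then $\log|g\operatorname{disc}G|\ll d^2\log m$.
\end{lem}
\pf Write $mf_m=x^m+\sum_{k=1}^ma_kx^{m-k}$. Then $a_1=-m(\frac12+\mu)$,
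$a_m=B_m-\lambda B_m(c)$, and $a_k=\binom mkB_k$ for $1<k<m$. Since $|B_k|\leq k!$,
we have $|a_k|^{1/k}\ll m$, which gives the first assertion. By the von
Staudt--Clausen theorem, $v_p(h^{2k}a_k)$ is always at least $-1$, and it is
nonnegative for $k<p-1$. This gives the second. By Gauss's lemma,
$$
v_p(g)=\sum_{G(\alpha)=0}\max\{0,-v_p(\alpha)\}
\leq2d\,v_p(h)+\Big\lfloor\frac d{p-1}\Big\rfloor .
$$
Hence $\log|g|\ll d\log(2d)$. Now use
$\operatorname{disc}G=g^{2d-2}\prod_{i<j}(\alpha_i-\alpha_j)^2$. \qed

\medskip
The next lemma is the only place where Liu's theorem is used.

\begin{lem}\label{lem:pit}
Let $P$ be large and $2\leq m\leq P^2$. If $G\in\Z[x]$ is a primitive irreducible
factor of $f_m$ of degree $d\leq P^{1/2}$, then
$$
\sum_{P<p\leq1.01P}\nu_p(G)\log p=\frac P{100}+O(d^2P^\beta\log^3P).
$$
\end{lem}
\pf Let $K$ be the field generated by a root of $G$, with discriminant $D_K$, and
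let $\psi_K(x)=\sum_{\mathrm N\mathfrak p^k\leq x}\log\mathrm N\mathfrak p$. The
nontrivial zeros of $\zeta_K$ lie in $1-\beta\leq\operatorname{Re}s\leq\beta$. The
explicit formula truncated at height $x$, together with the usual bound for the
number of zeros in a unit strip (see \cite[Sections 5 and 7]{LO}), gives
$$
\psi_K(x)=x+O\big(x^\beta(\log|D_K|+d\log x)\log x\big)
$$
uniformly in $K$. As $D_K$ divides $\operatorname{disc}G$, Lemma~\ref{lem:height}
shows that the error is $O(d^2P^\beta\log^2P)$ for $P\leq x\leq1.01P$. The terms of
$\psi_K$ for which $\mathrm N\mathfrak p^k$ is not prime contribute $O(dP^{1/2})$.
If $p\nmid g\operatorname{disc}G$, then $K$ has exactly $\nu_p(G)$ prime ideals of
norm $p$. There are $O(d^2)$ other primes $p>P$, and they change either sum by
$O(d^3\log P)$. \qed

\begin{lem}\label{lem:few}
Let $\eta>0$ and let $E$ be large. For each parity there are $\gg_\eta E^{1-\eta}$
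integers $e\in(E,2E]$ of that parity such that $f_e$ has at most $10\sqrt E$
irreducible factors over $\Q$, counted with multiplicity.
\end{lem}
\pf Choose $e_0\in\{2,3\}$ of the given parity. Take a prime
$\ell\in(2\sqrt E,3\sqrt E]$ and an integer $e\in(E,2E]$ with
$e\equiv e_0\pmod{\ell-1}$. Write $e=a\ell+b$ with $0\leq b<\ell$. Then
$e_0<a\leq\ell-2$ and $a+b\equiv e_0\pmod{\ell-1}$, so $a+b=e_0+\ell-1$. By
Lemma~\ref{lem:modp}, $f_e$ has an irreducible factor of degree at least
$e-e_0\ell\geq e-9\sqrt E$. There are $\gg E/\log E$ pairs $(\ell,e)$, and each $e$
occurs in at most $\tau(e-e_0)\ll_\eta E^{\eta/2}$ of them. \qed

\medskip
We use the large sieve in the following form.

\begin{lem}\label{lem:sieve}
Let $r_1,\ldots,r_k\leq Q$ be positive integers, let $\Omega_i\subseteq\Z/r_i\Z$,
and put $Z(m)=\#\{i:m\bmod r_i\in\Omega_i\}$. Let $M>0$ and $V$ be the mean and the
variance of $Z$ over a full period. Then an interval of length at most $Q^2$
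contains $O(Q^2V/M^2)$ integers $m$ with $Z(m)<0.9M$.
\end{lem}
\pf We can write $Z(m)-M=\sum_\xi c_\xi\exp(2\pi i\xi m)$, where $\xi$ runs over
distinct fractions modulo $1$ with denominators at most $Q$. By Parseval's
identity, $\sum|c_\xi|^2=V$. These fractions are at least $Q^{-2}$ apart, so the
dual large sieve inequality~\cite{Montgomery} shows that the sum of $(Z(m)-M)^2$
over the interval is $O(Q^2V)$. \qed

\medskip
Our last lemma concerns $q=0$. By the Remark in \cite[Section 3]{GZ},
$$
P_{m,k}(0)=Q_{m,k}(0)=b_k:=\binom{m+k-2}k-\binom{m+k-2}{k-2}
=\frac{m-k}{m+k}\binom{m+k}k .
$$
Thus both \eqref{eq:P} and \eqref{eq:Q} specialize at $q=0$ to
$$
R_m(N)=\sum_{k=0}^{m-1}(-1)^kb_kN^{m-1-k}.
$$
We treat $R_m$ by the Newton polygon method used for truncated binomial expansions
in~\cite{FKP}.

\begin{lem}\label{lem:ballot}
For $m\geq3$, the polynomial $R_m$ is irreducible over $\Q$ and its Galois group is
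doubly transitive.
\end{lem}
\pf We have $\sum_{k\geq0}b_ky^k=(1-2y)(1-y)^{-m-1}$ and $b_m=0$. Hence
$$
\Psi(y):=(1-y)^{m+1}\sum_{k=0}^{m-1}b_ky^k=1-2y+O(y^{m+1}).
$$
So $\Psi''$, which has degree $2m-2$, is a constant multiple of
$y^{m-1}(1-y)^{m-1}$. Integrating twice from $y=1$ and putting $y=-1/N$, we see that
$R_m(N)$ is a constant multiple of $N^{m-1}U(1+1/N)$, where
$$
U(w)=\sum_{i=0}^{m-1}\binom{m-1}i\frac{(-w)^i}{(m+i)(m+i+1)}.
$$
Let $p$ be a prime with $m<p<2m$, and put $j=p-m-1$. The coefficients of $w^j$ and
$w^{j+1}$ in $U$ have valuation $-1$, and all the others are units. So the
irreducible factors of $R_m$ over $\Q_p$ have degrees
\begin{equation}\label{eq:local}
1,\quad j_p,\quad m-2-j_p,\qquad\text{where } j_p=\min\{p-m-1,\,2m-1-p\},
\end{equation}
a degree $0$ being omitted.

We first exclude rational roots. Such a root $N$ must be a positive integer. The
ratio $b_{k+1}/b_k=\frac{(m-k-1)(m+k)}{(m-k)(k+1)}$ equals $m-1$ for $k=0$ and is
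smaller for $k\geq1$. Grouping consecutive terms gives $R_m(N)>0$ for $N\geq m-1$.
If $N\leq m-2$, take $p$ as above. Then $w=1+1/N$ is a $p$-adic unit, and
$pU(w)\equiv0$ gives $w\equiv-(j+1)/(m-1-j)\equiv1/2\pmod p$. Thus $p\mid N+2$,
which is impossible.

The lemma now follows from either of these conditions:
\begin{itemize}
\item[(a)] over some $\Q_p$, the irreducible factors of $R_m$ have degrees $1$ and
$m-2$;
\item[(b)] there are primes $p,p'\in(m,2m)$ with $|j_p-j_{p'}|\geq2$.
\end{itemize}
This is clear for (a). Under (b), a rational factor of degree between $2$ and
$(m-1)/2$ would, by \eqref{eq:local}, have its degree in both $\{j_p,j_p+1\}$ and
$\{j_{p'},j_{p'}+1\}$. So $R_m$ is irreducible. The decomposition groups at $p$ and
$p'$ each fix a root. If the stabilizer of a root were intransitive on the other
roots, its smaller orbit would therefore have size both $j_p$ and $j_{p'}$.

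For $x\geq25$ there is a prime between $x$ and $6x/5$ (Nagura~\cite{Nagura}). So for
$m\geq25$ we can take $p\in(m,6m/5)$ and $p'\in(4m/3,8m/5)$. Then $j_p<m/5-1$ and
$j_{p'}>m/3-1$, and (b) holds. For $3\leq m\leq24$, we verify (a) or (b) in
Section~\ref{sec:small}. \qed

\section{Proofs of the Theorems}\label{sec:proofs}
\noindent{\it Proof of Theorem~\ref{thm:general}.}
Fix $0<\eta\leq(1-\beta)/30$. Implied constants may now also depend on $\eta$. For
large $P$, put
$$
I=(0.8P^2,\,0.9P^2]\cap\Z,\qquad E=P^{1-\beta-10\eta},\qquad D=EP^{-5\eta},
$$
and let $\Pi$ be the set of primes in $(P,1.01P]$. If $m\in I$, $p\in\Pi$ and
$m=ap+b$ with $0\leq b<p$, then
\begin{equation}\label{eq:digit}
0.78p\leq a\leq p-2.
\end{equation}
We claim that, for all but $O(P^{1+\beta+13\eta})$ integers $m\in I$, every
irreducible factor of $f_m$ of degree at most $m/2$ is linear. At most one factor has
degree greater than $m/2$. So the theorem follows from the claim by summing over a
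geometric sequence of values of $P$ and taking $\eta$ small.

\medskip
\noindent{\it Step 1: choosing pairs $(e,p)$.}
Write $r_p=(p-1)/2$, and let $\Pi'$ be the set of $p\in\Pi$ for which $r_p$ has no
prime factor up to $P^{1/8}$. The lower bound linear sieve with the
Bombieri--Vinogradov theorem (see \cite[Chapter 8]{HR}), applied to the numbers $r_p$
with $p\equiv3\pmod4$, gives
$$
|\Pi'|\gg P/\log^2P.
$$
We treat the even and the odd $m\in I$ separately. Fix a parity, and let
$\cE\subseteq(E,2E]$ be the set of integers of this parity supplied by
Lemma~\ref{lem:few}. For $e\in\cE$, apply Lemma~\ref{lem:pit} to each irreducible
factor of $f_e$. The squares of their degrees add up to at most $4E^2$, so
$$
\sum_{p\in\Pi}\nu_p(f_e)\ll P\sqrt E+E^2P^\beta\log^2P\ll EP^{1-10\eta}\log^2P.
$$
Thus $\nu_p(f_e)>D$ for only $O(P^{1-5\eta}\log^2P)$ primes $p\in\Pi$. Put
$$
\Omega_p=\{e\in\cE:\nu_p(f_e)\leq D\}\qquad(p\in\Pi').
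$$
Each $e\in\cE$ then belongs to $\Omega_p$ for at least half of the primes
$p\in\Pi'$.

\medskip
\noindent{\it Step 2: most $m$ meet many pairs.}
Regard $\Omega_p$ as a set of residues modulo $r_p$, and let $Z(m)$ be the number of
$p\in\Pi'$ with $m\bmod r_p\in\Omega_p$. By Step~1 its mean satisfies
$$
M=\sum_{p\in\Pi'}\frac{|\Omega_p|}{r_p}\gg\frac{|\cE|}{\log^2P}\gg EP^{-\eta}.
$$
The variance $V$ is the sum of the covariances of the events
$m\bmod r_p\in\Omega_p$. The diagonal terms contribute at most $M\ll E$, and coprime
moduli contribute nothing. Suppose that $g=\gcd(r_p,r_{p'})>1$. Then $g>P^{1/8}>E$,
so two elements of $\cE$ that are congruent modulo $g$ are equal. The two events
therefore occur together with density at most $gE/(r_pr_{p'})$. For a given $g$ there
are at most $(P/g)^2$ pairs $(p,p')$. Consequently
$$
V\ll E+\sum_{g\leq P}\frac{P^2}{g^2}\cdot\frac{gE}{P^2}\ll E\log P.
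$$
By Lemma~\ref{lem:sieve}, we have $Z(m)\geq0.9M$ for all $m\in I$ outside a set of
size
$$
O(P^{2+2\eta}E^{-1}\log P)=O(P^{1+\beta+13\eta}).
$$

\medskip
\noindent{\it Step 3: factors of degree between $D$ and $m/2$.}
Let $m\in I$ have the chosen parity and satisfy $Z(m)\geq0.9M$. Since $r_p$ is odd,
each prime counted by $Z(m)$ gives an $e\in\Omega_p$ with $m\equiv e\pmod{p-1}$. A
given $e$ arises from at most $\tau(m-e)\ll P^\eta$ primes. So
\begin{equation}\label{eq:many}
\text{the number of distinct $e$ that arise is }\gg EP^{-2\eta}.
\end{equation}
For each such pair $(e,p)$ we have $a+b\equiv e\pmod{p-1}$, and \eqref{eq:digit}
gives $e<a+b\leq2p-3$. Hence $e=a+b-(p-1)$. Also $\nu_p(f_e)\leq D<e/2$ and
$m-ep>m/2$.

Suppose that $f_m$ has a rational factor of degree $d$ with $D<d\leq m/2$. By
Lemma~\ref{lem:degree}, every $e$ counted in \eqref{eq:many} divides one of the
positive integers $d+i$ with $|i|\leq D$. These integers have altogether
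$O(DP^\eta)=O(EP^{-4\eta})$ divisors. This contradicts \eqref{eq:many}.

\medskip
\noindent{\it Step 4: factors of degree between $2$ and $D$.}
Apply Lemma~\ref{lem:sieve} again, now to the moduli $p\in\Pi$ and the residues $b$
with $p/4<b<p$. The mean is $(\frac34+o(1))|\Pi|$, and the variance is at most
$|\Pi|$ because the moduli are coprime. So for all but $O(P\log P)$ integers
$m\in I$, at least $\frac23|\Pi|$ primes $p\in\Pi$ have $b>p/4$. For these primes
\eqref{eq:digit} gives $a+b>p$, and Lemma~\ref{lem:modp} applies.

Take such an $m$, and let $G\in\Z[x]$ be a primitive irreducible factor of $f_m$ of
degree $d$ with $2\leq d\leq D$. Let $p$ be one of these primes. Since $d<p-1$, all
roots of $G$ are integral over $\Z_p$, and by \eqref{eq:modp} they reduce to elements
of $\F_p$. Thus $\nu_p(G)=d$. Lemma~\ref{lem:pit} now gives
$$
\Big(\frac23+o(1)\Big)\frac{dP}{100}\leq\frac P{100}+O(d^2P^\beta\log^3P).
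$$
As $d\geq2$, this forces $d\gg P^{1-\beta}/\log^3P$, contrary to
$d\leq D=P^{1-\beta-15\eta}$. This proves the claim and the theorem. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}.}
Apply Theorem~\ref{thm:general} with $\mu=c=0$ and $\lambda\in\{0,1\}$. It remains to
find the rational roots of $B_k(x)$ and $B_k(x)-B_k$. These are known (compare
Inkeri~\cite{Inkeri}), and we recall the short argument. It uses
$$
B_k(1-x)=(-1)^kB_k(x),\qquad B_k(x+1)=B_k(x)+kx^{k-1}.
$$
By Lemma~\ref{lem:height} with $h=1$, a rational root lies in $\frac12\Z$.

Let $k\geq2$ be even. The coefficient $a_1=-k/2$ is then an integer, so every root has
$v_2\geq-\frac12$, and a rational root is an integer. At integers, $B_k(x)-B_k$ takes
integer values, which are positive except at $0$ and $1$. Since $B_k\notin\Z$, the
polynomial $B_k(x)$ has no rational root.

Let $k\geq3$ be odd. Then $B_k(x)$ vanishes at $0,\frac12,1$, and it is positive at
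$\frac32,2,\frac52,\ldots$. By symmetry it has no other rational root. The three roots
are simple because $B_k'(x)=kB_{k-1}(x)$ has no rational root. It follows also that,
for even $k\geq4$, the roots $0$ and $1$ of $B_k(x)-B_k$ are exactly double.

So for $m\geq2$ none of the three polynomials in the theorem has a linear factor.
Outside the exceptional set, each has at most one nonlinear irreducible factor. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm:q}.}
The case $m=2$ is trivial, so let $m\geq3$. Put $t=q^{1/2}$, and let $\Gamma$ be the
Galois group of $\cP_m$ or $\cQ_m$ over $\Q(t)$. Both polynomials are monic, their
coefficients are regular at $t=0$, and they specialize there to the separable
polynomial $R_m$. So $\Gamma$ contains the Galois group of $R_m$ and is doubly
transitive by Lemma~\ref{lem:ballot}. This settles $m=3,4$. It also settles $m=5$,
where \eqref{eq:local} with $p=7$ supplies a transposition.

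Let $m\geq6$. The Galois group $\Gamma_0$ over $\mathbb C(t)$ is normal in $\Gamma$. A
primitive group containing a transposition is symmetric, and one containing a
$3$-cycle contains the alternating group. It therefore suffices to find in $\Gamma_0$
either a transposition, or a $3$-cycle and an odd permutation. We find them as local
monodromy at roots of unity. Put
$$
z=q^{n+\frac12},\qquad x=z+z^{-1},\qquad x_k=t^{2k+1}+t^{-2k-1}.
$$
Then $N=t(x-x_0)/(1-q)^2$, so we may use $x$ as the variable. Define polynomials
$C_s(x)=z^s+z^{-s}$ and $V_s(x)=z^{-s}+z^{1-s}+\cdots+z^s$.

By \cite[(2.3)]{GZ}, the polynomial $N\cQ_m$ is, up to a nonzero factor in $\Q(t)$,
$$
H(x)=\sum_{s=0}^m\gamma_s\frac{t^sV_s(x)}{1-t^{2s+1}},
$$
where the $\gamma_s$ are nonzero integers. Let $\zeta$ be a primitive $(2m-3)$-th root
of unity. Only the term $s=m-2$ has a pole at $t=\zeta$. So $(t-\zeta)H$ specializes
there to a nonzero multiple of $V_{m-2}$, which has simple roots, while its leading
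coefficient has a simple zero. Over $\mathbb C((t-\zeta))$, therefore, $H$ has $m-2$
linear factors and one irreducible quadratic factor. This gives a transposition and
proves the theorem for $\cQ_m$.

Next, by \cite[Lemma 2.1]{GZ}, the polynomial $N^2\cP_m$ is, up to a nonzero factor in
$\Q(t)$,
$$
F(x)=\sum_{s=1}^{m+1}\gamma_s'\frac{C_s(x)-C_s(x_0)}{t^{-s}-t^s},
$$
where the $\gamma'_s$ are nonzero integers and
\begin{equation}\label{eq:values}
F(x_k)=\sum_{l=1}^k(t^{-2l}-t^{2l})(t^{-l}-t^l)^{2m}\qquad(k\geq0).
\end{equation}
Let $r\in\{m,m-2\}$ and $\zeta=\exp(\pi i/r)$. Since $2r>m+1$, only the term $s=r$ has
a pole at $t=\zeta$, and $(t-\zeta)F$ specializes there to a nonzero multiple of
$C_r(x)+2$. Its leading coefficient has a simple zero, so the $m+1-r$ unbounded roots
form one cycle of the local monodromy.

The polynomial $C_r(x)+2$ has the double roots $x_k(\zeta)$ for
$0\leq k\leq\lfloor r/2\rfloor-1$ and, when $r$ is odd, the simple root $-2$. The value
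$k=0$ accounts for the factor $N^2$. For the other $k$, the right side of
\eqref{eq:values} at $t=\zeta$ is a nonzero multiple of
$$
\sum_{l=1}^k\sin\frac{2\pi l}r\,\sin^{2m}\frac{\pi l}r>0.
$$
So $(t-\zeta)F(x_k)$ has a simple zero, and by Eisenstein's criterion the two roots
near $x_k$ are interchanged. The local monodromy is thus the product of an
$(m+1-r)$-cycle and $\lfloor r/2\rfloor-1$ transpositions, all disjoint. For $r=m-2$
its square is a $3$-cycle. The permutations for $r=m$ and $r=m-2$ have opposite signs,
so one of them is odd. \qed

\section{The Polynomials $R_m$ for $m\leq24$}\label{sec:small}
We finish the proof of Lemma~\ref{lem:ballot}. If $m+1$ or $2m-1$ is a prime $p$, then
$j_p=0$ and condition (a) holds. In the range $3\leq m\leq24$ this leaves
$$
m=5,\ 8,\ 11,\ 13,\ 14,\ 17,\ 20,\ 23.
$$
Table~\ref{t:primes} verifies condition (b) for the last six values.

\begin{table}[h]
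\caption{Primes satisfying condition (b).\label{t:primes}}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$m$ & 11 & 13 & 14 & 17 & 20 & 23\\\hline
$p,\ p'$ & 13, 17 & 19, 23 & 17, 19 & 19, 23 & 23, 29 & 29, 43\\\hline
$j_p,\ j_{p'}$ & 1, 4 & 5, 2 & 2, 4 & 1, 5 & 2, 8 & 5, 2\\\hline
\end{tabular}
\end{center}
\end{table}

For $m=5$ and $m=8$ we have
\begin{align*}
R_5(N-1)&=N^4-8N^3+27N^2-48N+42,\\
R_8(N)&=N^7-7N^6+27N^5-75N^4+165N^3-297N^2+429N-429.
\end{align*}
In each case the second coefficient is prime to $3$, all later coefficients are
divisible by $3$, and the constant term is not divisible by $9$. So condition (a) holds
with $p=3$.

\section{Further Remarks}\label{sec:remarks}
Because the saving in Theorem~\ref{thm:main} is a power of $X$, the theorem applies to
thin sets of exponents. For example,
$$
\frac{1^\ell+2^\ell+\cdots+n^\ell}{n^2(n+1)^2}
$$
is an irreducible polynomial in $n$ for almost all primes $\ell$. Also, for large $X$,
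every interval $[X,X+X^{\theta+\varepsilon}]$ contains an $m$ for which all three
polynomials in Theorem~\ref{thm:main} are irreducible.

Theorem~\ref{thm:q} shows that the factor $N-1$ in the sum of tenth powers has no
counterpart in $S_{10,n}(q)$. It also shows that the $q$-Faulhaber formulas for twelfth
and higher powers cannot be split into linear factors by radicals. By Hilbert's
irreducibility theorem, for each $m$ both Galois groups remain $\mathfrak S_{m-1}$ for
almost all integer values of $q^{1/2}$.

It remains open whether Theorem~\ref{thm:main} has only finitely many exceptions. The
main obstacle is Step~2. For an individual $m$ it requires many primes $p>\sqrt m$ for
which $p-1$ divides one of the roughly $m^{(1-\beta)/2}$ integers just below $m$, and
for which the corresponding $f_e$ has few roots modulo $p$. We cannot show that even one
such prime exists for every large $m$.

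\end{document}
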